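# Clustering and diameter of random assortative power-law networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of random networks with power-law degrees and a prescribed assortativity coefficient $r$ have suggested that positive $r$ produces a transitivity $C$ that survives in large networks. We determine the large-size behavior of these ensembles rigorously. For every degree exponent $\gamma>3$, $C$ vanishes at least as fast as $N^{-(\gamma-3)/(\gamma+1)}$. For $\gamma>4$, every fixed $0<r<1$ attains this rate, and we obtain the exact prefactor, whereas negative $r$ gives $C=O(1/N)$. For $\gamma=4$ the exponent itself depends on the correlation: $C=N^{-1/4+r/15+o(1)}$ for $0<r<3/4$. Finally, for $\gamma>4$ any fixed positive $r$ makes the diameter grow at least as a power of $N$.

## I. Introduction

The effect of degree correlations is commonly studied by comparing networks that share a degree sequence and differ in the assortativity coefficient [1],

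$$
r(G)=\frac{\langle kk'\rangle_e-\langle k\rangle_e^2}{\langle k^2\rangle_e-\langle k\rangle_e^2},
$$

where the averages run over links. Such networks are obtained by rewiring under a suitable Hamiltonian [2–4]. To interpret the comparison, one must know what else changes with $r$.

Let $k_u$ be the degree of node $u$, $T$ the number of triangles, and $T_u$ the number of triangles through $u$. We consider the transitivity and the mean local clustering,

$$
C=\frac{6T}{\sum_u k_u(k_u-1)},\qquad \bar C=\frac1N\sum_u C_u,\qquad C_u=\frac{2T_u}{k_u(k_u-1)},
$$

with $C_u=0$ if $k_u=1$. We also consider the diameter $D$, the largest finite distance between nodes.

Ramos and Anteneodo [4] simulated degree distributions $P(k)\propto k^{-\gamma}$ with $\gamma=3.5$, $4$ and $4.5$. They found $C\sim1/N$ on the disassortative side. Above a threshold close to $r=0$, the transitivity appeared to persist as $N$ grew, although they left open the possibility of a very slow decay. The diameter seemed to depend little on $r$.

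Growth of clustering with assortativity was also observed in Refs. [3,5], and long paths in strongly assortative networks in Refs. [5,6]. The closest analytical result is Dorogovtsev's formula for the clustering at a given joint degree distribution [7]. It assumes small linking probabilities, an assumption that fails for the nodes that turn out to carry the triangles. The degree at which such probabilities saturate is the structural cut-off of Ref. [8], and its role in maximally correlated networks is analyzed in Ref. [9]. Rigorous triangle counts are available for null models in which $r$ is not constrained [10,11]. Recent work treats correlations generated by geometry [12] or by triadic closure [13]. We know of no derivation of the size dependence of $C$ at fixed positive $r$.

Here we derive that dependence. The proofs use the switching method [14], an entropy calculation of a standard kind [15,16], and a comparison with independent links of Fermi form, an idea taken from Refs. [17,18].

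## II. Networks and ensembles

Degrees are drawn independently from $P(k)=Ak^{-\gamma}$, $k\ge a\ge1$, with $\gamma>3$. One degree is raised by one if the sum is odd. Let $n_k$ be the number of nodes of degree $k$, $\Delta$ the largest degree and $M$ the number of links. Put

$$
\Lambda=\lceil\ln N\rceil,\qquad K=(AN)^{1/(\gamma+1)},\qquad V=\sum_u k_u^3-\frac{(\sum_u k_u^2)^2}{2M}.
$$

The class of degree $xK$ has about $Kx^{-\gamma}$ nodes, so $K$ is the degree at which the size of a class matches its degree.

By Chernoff bounds and the weak law of large numbers, the following properties hold with probability tending to one (whp).

* **(P1)** Every interval of degrees with expected population $m$ contains $m+O(\sqrt{m\Lambda}+\Lambda)$ nodes. Also $\Delta\le N^{1/(\gamma-1)}\Lambda$.
* **(P2)** The empirical second moment converges, and so does the third if $\gamma>4$. If $\gamma=4$, then $V\sim\sum_u k_u^3\sim\frac A3N\ln N$, and $\sum_{k_u\le Y}k_u^3=(3\log_NY+o(1))V$ uniformly for $1\le Y\le N^{1/3}$.

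We fix degree sequences with these properties, so that all probabilities below refer to the wiring. From (P1) we get $\Delta^2=o(N)$ and $\Delta\Lambda=o(K^2)$. Summing over dyadic intervals also gives

$$
\sum_{k_u\ge Y}k_u^j=O(NY^{j+1-\gamma})\qquad(j=0,1,2;\ \ 1\le Y\le N^{1/\gamma}).\tag{1}
$$

All networks are simple and labeled. The *span* of a link $uv$ is $|k_u-k_v|$. The sum of squared spans,

$$
Q(G)=\sum_{uv\in G}(k_u-k_v)^2=\sum_u k_u^3-2\sum_{uv\in G}k_uk_v,
$$

is even and satisfies $1-r(G)=Q(G)/V$. Let $\Omega(q)$ count the networks with $Q=q$, and $F(q)$ those with $Q\le q$.

An *$r$-ensemble* is a distribution on the networks with the given degrees whose weights depend only on $r(G)$. It is *tuned to $r$* if $r(G)\to r$ in probability.

Let $\Gamma[u]$ consist of $u$ and its neighbors. A *switch* takes ordered links $(u,v)$ and $(u',v')$, with $v'\notin\Gamma[u]$ and $u'\notin\Gamma[v]$, and replaces them by $uv'$ and $u'v$. It preserves all degrees and changes $Q$ by

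$$
2(k_u-k_{u'})(k_v-k_{v'}).\tag{2}
$$

A network is *$W$-stable* if no switch lowers $Q$ by $W^2$ or more.

Two limiting objects enter the results for $\gamma>4$. First, let $p_k=kP(k)/\langle k\rangle$, and let $\Pi$ be the set of symmetric probability matrices $\pi_{kl}$ with marginal $p$. Let $r_{\min}<0$ be the least Pearson coefficient in $\Pi$. For $r_{\min}<r<1$, Lemma 3 shows that

$$
I(\pi)=\sum_{k,l}\pi_{kl}\ln\frac{\pi_{kl}}{p_kp_l}
$$

has a unique minimizer among the matrices with coefficient $r$, of the form

$$
\pi_{kl}=z_kz_l\,e^{-\theta(k-l)^2}.\tag{3}
$$

This defines an inverse temperature $\theta=\theta(r)$, which has the sign of $r$.

Second, for $\theta,x>0$, define $\mu$, $f_j$ and $\Phi_\theta$ by

$$
f_j=\frac1{1+e^{\theta j^2-\mu}},\qquad \sum_{j\in\mathbb Z}f_j=x^{\gamma+1},\qquad
\Phi_\theta(x)=\frac{\sum_{i,j}f_if_jf_{i-j}}{(\sum_jf_j)^2}.\tag{4}
$$

The function $\Phi$ is continuous in $(\theta,x)$, and $0<\Phi_\theta(x)\le\min\{1,x^{\gamma+1}\}$.

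Throughout, $c$ denotes a positive constant that may change from line to line.

## III. Results

The first result excludes persistent transitivity for all three exponents simulated in Ref. [4].

**Theorem 1.** *For $\gamma>3$, every $r$-ensemble satisfies*

$$
\mathbb E\,C=O(K^4/N)=O\big(N^{-(\gamma-3)/(\gamma+1)}\big).
$$

For $\gamma>4$, any fixed positive correlation attains this bound.

**Theorem 2.** *Let $\gamma>4$ and $r_{\min}<r<1$, and take any ensemble tuned to $r$.*

*(a) If $r<0$, then $NC$ is bounded in probability.*

*(b) If $r>0$, then, in probability,*

$$
\frac N{K^4}\,C\to\frac1{\langle k(k-1)\rangle}\int_0^\infty x^{2-\gamma}\Phi_\theta(x)\,dx,\qquad
\frac N{K^2}\,\bar C\to\int_0^\infty x^{-\gamma}\Phi_\theta(x)\,dx .
$$

*(c) If $r>0$, then whp $D\ge cN^{1/(\gamma+1)}/\sqrt{\ln N}$.*

The theorem covers the uniform distribution on a single value of $r(G)$. It also covers the weight $e^{-\beta|r(G)-r|}$ of Ref. [4] when $\beta/N\to\infty$, as shown after Lemma 3.

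The case displayed in the figures of Ref. [4] is $\gamma=4$, which behaves differently.

**Theorem 3.** *Let $\gamma=4$ and $0<r<3/4$. Let $\delta_N\to0$ with $\delta_N\ge N^{-1/2}$. For large $N$ there are networks with $|r(G)-r|\le\delta_N$. In the uniform ensemble on them, in probability,*

$$
\frac{\ln C}{\ln N}\to-\frac14+\frac r{15}.
$$

### A. The general bound

**Lemma 1.** *Suppose $n_k\ge2(Y+1)$. In any $r$-ensemble, the expected number of pairs consisting of a node of degree $k$ and a triangle through it, whose other two nodes have degree at most $Y$, is at most $kY^2$.*

*Proof.* Fix distinct nodes $u,u',v,w$ with $k_u=k_{u'}=k$. In every network,

$$
\sigma:=|\Gamma[u']\setminus(\Gamma[u]\cup\{u'\})|=|\Gamma[u]\setminus(\Gamma[u']\cup\{u\})| .
$$

Suppose $uvw$ is a triangle and $u'\notin\Gamma[v]$. Then $\sigma\ge1$, and there are exactly $\sigma$ switches of $(u,v)$ with a link $(u',v')$. Each preserves $Q$ and $\sigma$, and produces the path $u,w,v,u'$. Each resulting network arises in at most $\sigma$ ways. Therefore

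$$
\mathbb P(uvw\text{ is a triangle},\ u'\notin\Gamma[v])\le\mathbb P(uw,\,wv,\,vu'\in G).
$$

Sum over $u,u'$ of degree $k$ and $v,w$ of degree at most $Y$. The left side is at least $n_k-Y-1$ times twice the required expectation. The right side is at most $n_kkY^2$. ∎

*Proof of Theorem 1.* By (P1), Lemma 1 applies with $Y=k$ for all $a\le k\le K/2$. Triangles whose largest degree is at most $K/2$ thus have expected number at most $\sum_{k\le K/2}k^3=O(K^4)$. By (1), the other triangles number at most $\sum_{k_u>K/2}k_u^2=O(NK^{3-\gamma})=O(K^4)$. The denominator of $C$ is of order $N$. ∎

### B. The temperature of the ensemble

Let $\gamma>4$. An ensemble tuned to $r$ is a mixture of uniform ensembles on levels $Q=q$. It therefore suffices to prove Theorem 2 for the uniform ensemble on an arbitrary sequence of even levels with

$$
1-q/V\to r.\tag{5}
$$

The nodes of smallest degree act as a heat bath for the hubs. Call the subgraph induced by the nodes of degrees $a$ and $a+1$ the *bath*, and call the remaining links the *frame*. Let $y$ count the links between these two classes. Let $y_0$ and $y_1$ count the ordered links inside the first and the second class, and put

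$$
\theta_G=\tfrac12\ln(y_0y_1/y^2).
$$

The frame determines the degrees inside the bath. Let $\omega(y)$ count the baths with those degrees and with $y$ links between the classes. The bath contributes exactly $y$ to $Q$.

**Lemma 2.** *Fix $\eta>0$. If $G$ has $y,y_0,y_1\ge\eta N$, then for even $t$ with $|t|\le\eta N/2$,*

$$
\omega(y+t)/\omega(y)=\exp[\theta_Gt+O(t^2/N)].
$$

*Proof.* Switch an ordered link inside one class with an ordered link inside the other. This raises $y$ by two and lowers $y_0$ and $y_1$ by two. Since the degrees are bounded, there are $y_0y_1+O(N)$ such switches and $(y+2)^2+O(N)$ inverse switches. Hence $\omega(y+2)/\omega(y)=(y_0y_1/y^2)(1+O(1/N))$. Multiplying $|t|/2$ such ratios gives the claim. ∎

Let $\pi^G$ be the joint law of the end degrees of a uniformly chosen ordered link of $G$.

**Lemma 3.** *Let $r_{\min}<r<1$. The minimizer $\pi$ of $I$ is unique and has the form (3), with $\theta$ of the sign of $r$. Under (5), $\Omega(q)>0$ for large $N$, and $\pi^G_{kl}\to\pi_{kl}$ in probability for all $k,l$. In particular $\theta_G\to\theta$. Moreover, uniformly for even $|t|\le6\Delta^2$,*

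$$
\Omega(q+t)/\Omega(q)=\exp[(\theta+o(1))t].\tag{6}
$$

*Proof.* **The minimizer.** The set $\Pi$ is convex and compact in $\ell^1$. The Pearson coefficient is affine and continuous on it, because $p$ has a finite second moment. The functional $I$ is finite, since $p$ has finite entropy, and it is strictly convex.

Let $I_J$ be the mutual information after merging all degrees $\ge J$ into one class. The $I_J$ are continuous and increase to $I$. Hence $I$ is lower semicontinuous, and a unique minimizer exists.

Mixing $p_kp_l$ with a matrix of extreme coefficient gives a strictly positive matrix of coefficient $r$. Since $t\ln t$ has slope $-\infty$ at zero, the minimizer has no zero entry.

Now add $t$ to $\pi_{kl}$ and $\pi_{lk}$, and subtract it from $\pi_{kk}$ and $\pi_{ll}$. This changes the mean squared span at rate $2(k-l)^2$, and $I$ at rate $\ln[\pi_{kl}^2/(\pi_{kk}\pi_{ll})]$. Combining two such moves shows that these rates are proportional, which is (3). The covariance of $\pi$ equals

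$$
\sum_{k>k',\ l>l'}(k-k')(l-l')(\pi_{kl}\pi_{k'l'}-\pi_{kl'}\pi_{k'l}),
$$

and by (3) every term has the sign of $\theta$.

**Counting.** Merge the degrees $\ge J$, with $J>a+1$. Let $e_{kl}$ be a table of ordered link counts between the classes, with row sums $s_k$. By Stirling's formula, the number of pairings of half-links with this table is

$$
\frac{\prod_ks_k!}{\prod_{k<l}e_{kl}!\,\prod_k2^{e_{kk}/2}(e_{kk}/2)!}=(2M-1)!!\;e^{-MI_J(e/2M)+O(\Lambda)}.\tag{7}
$$

Each simple network corresponds to $\prod_uk_u!$ pairings. Put $\mathcal Z=(2M-1)!!/\prod_uk_u!$. We claim that

$$
\Omega(q)\ge\mathcal Z\,e^{-MI(\pi)-o(N)}.\tag{8}
$$

Choose a table with the correct row sums and an even diagonal, such that $e/2M$ tends to the merged $\pi$. This is possible by rounding, since all entries of $\pi$ are positive.

In a uniform pairing with this table, one given pair of half-links occurs with probability $O(1/N)$, and two given pairs with probability $O(1/N^2)$. Since $\sum k_u^2=O(N)$, the expected number of loops and parallel pairs is $O(1)$. So at least half of the pairings have $O(1)$ such defects. Remove each defect $uv$ by a switch with a non-defective link that avoids $\Gamma[u]\cup\Gamma[v]$. Such a link exists because $\Delta^2=o(N)$. This operation is at most $N^{O(1)}$-to-one, and it changes $Q$ by $o(N)$.

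The resulting simple networks have $|Q-q|\le\epsilon_JN$ for large $N$, where $\epsilon_J\to0$ as $J\to\infty$. Indeed, links meeting the merged class contribute at most $\sum_{k_u\ge J}k_u^3$ to $Q$. By Lemma 2, adjusting the bath to reach $Q=q$ exactly reduces the count by a factor at most $e^{O(\epsilon_JN)}$. Letting $J\to\infty$ proves (8).

**Concentration.** Fix $k,l$ and $\epsilon>0$. The matrices $\pi'\in\Pi$ with coefficient $r$ and $|\pi'_{kl}-\pi_{kl}|\ge\epsilon$ form a compact set on which $I>I(\pi)$. So there are $J$ and $\delta>0$ with $I_J>I(\pi)+\delta$ on that set.

By (P1) and (P2), every limit point of $\pi^G$, for networks at level $q$ with $|\pi^G_{kl}-\pi_{kl}|\ge\epsilon$, lies in that set. There are only polynomially many tables, so (7) and (8) show that these networks form an exponentially small fraction of the level.

**The ratio.** A fraction $1-o(1)$ of level $q$ therefore has $\theta_G=\theta+o(1)$ and $y,y_0,y_1\ge\eta N$. Applying Lemma 2 frame by frame gives $\Omega(q+2)\ge e^{2\theta-o(1)}\Omega(q)$. Starting from level $q+2$ gives the opposite inequality. This holds for every sequence satisfying (5), hence uniformly for levels within $6\Delta^2=o(V)$ of $q$. Multiplying the ratios gives (6). ∎

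There are at most $\mathcal Z$ networks in all. Thus (8) also shows that the weight $e^{-\beta|r(G)-r|}$ is tuned to $r$ when $\beta/N\to\infty$.

*Proof of Theorem 2(a).* Whp $y_0\ge\eta N$. Suppose that such a network contains the triangle $uvw$. Switch its three sides with three disjoint links of the class $a$ that avoid $\Gamma[u]\cup\Gamma[v]\cup\Gamma[w]$. There are at least $cN^3$ choices.

By (2), $Q$ rises by an amount $t\in[0,6\Delta^2]$ that depends only on $k_u,k_v,k_w$. Each image arises in at most $(k_uk_vk_w)^2$ ways. Since $\theta<0$, (6) gives $\Omega(q+t)\le\Omega(q)$. Hence

$$
\mathbb E[T;\ y_0\ge\eta N]=O\Big(N^{-3}\big(\textstyle\sum_uk_u^2\big)^3\Big)=O(1).\qquad∎
$$

### C. Clustering for positive $r$

Now let $\theta>0$, and put $W=\lceil\sqrt{10\Lambda/\theta}\,\rceil$ and $\ell=3W$.

**Lemma 4.** *For each fixed $b$, whp every link with an end of degree at most $bK$ has span less than $\ell$.*

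*Proof.* A network is the image of at most $N^4$ switches. By (6), the probability that $G$ is not $W$-stable is therefore at most

$$
N^4\sum_{W^2\le t\le2\Delta^2}\frac{\Omega(q-t)}{\Omega(q)}=O(N^4e^{-\theta W^2/2})=o(1).
$$

Assume that $G$ is $W$-stable. Let $uv$ be a link with $k_u\le bK$ and $k_v\ge k_u+3h$, where $W\le h\le K$. Let $Z$ be the set of nodes with degree in $[k_u+h,k_u+2h)$, and let $S=\Gamma[u]\cup\Gamma[v]$.

Every link meeting $Z$ must meet $S$. Otherwise, call its end of larger degree $u'$ and its other end $v'$. By (2), switching it with $(u,v)$ would lower $Q$ by at least $2h^2$. Together with (P1), this gives

$$
chK^2\le\sum_{w\in Z}k_w\le2\sum_{w\in S}k_w.\tag{9}
$$

Splitting $S$ at degree $K\Lambda$ and using (1), the last sum is $O(\Delta K\Lambda+K^3\Lambda^{2-\gamma})=o(K^3)$. So $h=\lfloor K\rfloor$ is impossible. Thus, for every fixed $b$, the neighbors of nodes of degree at most $bK$ have degree at most $(b+3)K$.

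Applying this twice, $S$ consists of $O(K)$ nodes of degree $O(K)$. The last sum in (9) is then $O(K^2)$, which rules out $h=W$. ∎

A *window* is the set of nodes in $L=\Lambda^9$ consecutive degree classes. Write its lowest degree as $xK$.

**Lemma 5.** *Fix $\epsilon>0$. Whp, simultaneously for all windows with $\epsilon\le x\le1/\epsilon$, the average of $C_u$ over the window is $\Phi_\theta(x)+o(1)$.*

*Proof.* Each class of the window has $n+O(K^{2/3})$ nodes, where $n=Kx^{-\gamma}$. Call $G$ *regular* if $\theta_G=\theta+o(1)$, if $y,y_0,y_1\ge\eta N$, and if the conclusion of Lemma 4 holds with $b=2/\epsilon$. For a suitable choice of the $o(1)$ and of $\eta$, $G$ is regular whp.

**Reduction to independent links.** Condition on all frame links that do not lie inside the window. We need only consider conditions compatible with some regular network $G_0$. Put $\theta'=\theta_{G_0}$.

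The subgraph $H$ induced on the window now has prescribed degrees. They equal the full degrees $k_u$, except in the first and last $\ell$ classes, which we call *outer*.

The conditional probability of $H$ is proportional to $\omega(\text{const}-Q(H))$, where spans are measured with the full degrees. Every $H$ has $Q(H)=O(L^3K^2)=o(\sqrt N)$. By Lemma 2, the conditional law of $H$ is thus proportional to $e^{-\theta'Q(H)}$, up to a uniform factor $1+o(1)$.

Let $\mathbb P_0$ link each pair of window nodes independently with probability $f_{k_u-k_v}$, computed from (4) at $(\theta',x)$. Let $\mathcal D$ be the event that the degrees are the prescribed ones. The law proportional to $e^{-\theta'Q(H)}$ is exactly $\mathbb P_0(\cdot\mid\mathcal D)$. We claim that

$$
\mathbb P_0(\mathcal D)\ge\exp[-O(LK^2/\Lambda^2)].\tag{10}
$$

**Proof of (10).** Split each class into $\Lambda^2$ groups of nearly equal size, about $m=n/\Lambda^2$. Call a node *inner* if it is not in the first or last $2\ell$ classes. We build networks in $\mathcal D$ in four steps.

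1. Reveal the pairs of span at most $\ell$ that join non-outer nodes of different groups. The *demand* of a node is its prescribed degree minus the number of links it has so far. We have $n\sum_jf_j=xK$ and $\sum_{|j|>\ell}f_j=O(1/N)$. By Chernoff bounds, with probability at least $1/2$ all demands are nonnegative and every inner node has demand $f_0m+O(K^{2/3})$.

2. Meet the demands of the non-inner nodes, which total $O(\ell K^2)$. Link them cyclically to the inner nodes lying between $\Lambda^3$ and $2\Lambda^3$ classes from the same end of the window. These pairs were not revealed. Each receiving node gains $O(\ell K/\Lambda^3)=o(m)$ links.

3. The total remaining demand is even. Order the inner groups by degree, and fix one pair of nodes between each two consecutive groups. Toggle some of these pairs so that every group has even total demand. This step is at most $2^{L\Lambda^2}$-to-one, and it changes probabilities by a factor $e^{O(L\Lambda^2)}$.

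4. Meet the remaining demands inside each inner group. By Ref. [19], a sequence of $m$ integers in $[b_1,b_2]$, with $b_1\ge1$ and even sum, is graphical if $m\ge(b_1+b_2+1)^2/(4b_1)$. This applies because all demands are $(f_0+o(1))m$, and $f_0$ is bounded away from $0$ and $1$.

Leave all other pairs unlinked. The pairs not revealed in step 1 contribute the following amounts to $-\ln\mathbb P_0$:

* $O(LK^2/\Lambda^2)$ for pairs inside groups;
* $O(\ell K^2\Lambda^6)$ for the links of step 2;
* $O(\ell^2K^2)$ for pairs of span at most $\ell$ with an outer end;
* $O(LK^2/N)$ for unlinked pairs of larger span.

Since $\ell=O(\sqrt\Lambda)$ and $L=\Lambda^9$, each amount is $O(LK^2/\Lambda^2)$. This proves (10).

**Triangles.** Let $X$ count the triangles of $H$ whose links all have span at most $\ell$. Then

$$
\mathbb E_0X=\tfrac16Ln^3\sum_{i,j}f_if_jf_{i-j}+o(LK^3)=\tfrac16Ln(xK)^2\Phi_\theta(x)+o(LK^3).
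$$

McDiarmid's inequality [20] states that a function of $\nu$ independent variables, each of which changes it by at most $\sigma$, deviates from its mean by $t$ or more with probability at most $2e^{-2t^2/(\nu\sigma^2)}$. Here $\nu=O(L\ell K^2)$ and $\sigma=O(\ell K)$. So, for fixed $\delta>0$,

$$
\mathbb P_0(|X-\mathbb E_0X|>\delta LK^3)\le2\exp(-c\delta^2LK^2/\Lambda^{3/2}).
$$

After division by (10), this is still below $e^{-K^2}$. We may therefore take a union bound over the $O(K)$ windows.

Finally, in a regular network the sum of $T_u$ over the window is $3X+O(\ell K^3)$, because only outer nodes have links leaving the window. Dividing by $(1+o(1))Ln(xK)^2/2$ proves the lemma. ∎

*Proof of Theorem 2(b).* Tile the degrees in $[\epsilon K,K/\epsilon]$ by windows. By Lemma 5, these nodes contribute

$$
\Big(\tfrac12\int_\epsilon^{1/\epsilon}x^{2-\gamma}\Phi_\theta\,dx+o(1)\Big)K^4
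\quad\text{and}\quad
\Big(\int_\epsilon^{1/\epsilon}x^{-\gamma}\Phi_\theta\,dx+o(1)\Big)K^2
$$

to $\sum_uT_u$ and $\sum_uC_u$, respectively.

By (1), larger degrees contribute $O(\epsilon^{\gamma-3}K^4)$ and $O(\epsilon^{\gamma-1}K^2)$. For smaller degrees, work on the event of Lemma 4 and apply Lemma 1 with $Y=k+\ell$. The expected contributions are $O(\epsilon^4K^4)$ and $O(\epsilon^2K^2)$. Now use Markov's inequality, let $\epsilon\to0$, and recall that $\sum_uT_u=3T$. ∎

### D. The diameter

*Proof of Theorem 2(c).* Work on the event of Lemma 4 with $b=3$. Fix one node of each degree in $[K,2K]$. Let $u,u'$ be two of these nodes, with consecutive degrees.

At most $O(\ell)$ links at $u$ are bridges. Indeed, distinct bridges $uv$ give disjoint sets $\Gamma[v]\setminus\{u\}$, each of size at least $K-\ell$. All these sets lie among the $O(\ell K)$ nodes with degree within $2\ell$ of $k_u$. The same holds for $u'$.

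Suppose that $u$ and $u'$ lie in different components. There are then at least $K^2/2$ switches of non-bridges $(u,v)$ and $(u',v')$. Each changes $Q$ by at most $4\ell+2$.

In the image, $u$ and $u'$ are joined by two link-disjoint paths, and the two new links form a cut between them. Fix any two such paths in the image. One new link must be the first link of one path, and the other must be the last link of the other path. So each image arises in at most two ways.

By (6), $u$ and $u'$ are separated with probability at most $K^{-2}e^{O(\ell)}=o(1/K)$. Hence whp all the chosen nodes lie in one component. By Lemma 4, a path from the first to the last of them needs at least $(K-2)/\ell$ links. ∎

### E. The marginal exponent $\gamma=4$

Say that a link *covers* $[g,g+W]$ if its lower end has degree at most $g$ and its upper end has degree at least $g+W$.

**Lemma 6.** *Let $G$ be $W$-stable. If two links cover the same interval $[g,g+W]$, then their lower ends are equal or adjacent, or their upper ends are equal or adjacent. Consequently, the links of span greater than $2W$ with both degrees at most $Y$ have total span $O(Y^3)$.*

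*Proof.* If the first claim failed, a switch joining the two lower ends and the two upper ends would lower $Q$ by at least $2W^2$.

It follows that at most $2Y(Y+1)$ links with both degrees at most $Y$ cover any one interval. A link of span $s>2W$ covers at least $s/2$ of the intervals with $g=1,\dots,Y$. Summing over $g$ gives the second claim. ∎

*Proof of Theorem 3.* Put $\alpha=1/4-r/3$, and fix $0<\epsilon<\min\{\alpha/4,\,1/4-\alpha\}$. Define

$$
q=(1-r+\delta_N)V,\qquad W_\pm=\lceil N^{\alpha\pm\epsilon}\rceil,\qquad W=\Lambda W_+ .
$$

We work in the uniform ensemble on $Q\le q$. Step 2 will show that it is asymptotically the ensemble of the theorem.

**Step 1: raising $Q$ gains little entropy.** Let $G$ be $W_-$-stable, and put $Y=N^{1/4}$. We bound $Q$ using (P2), (1) and Lemma 6.

* Links with an end of degree above $Y$ contribute at most $\sum_{k_u>Y}k_u^3=(1/4+o(1))V$.
* The other links of span above $2W_-$ contribute $O(Y^4)=o(V)$.
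* The remaining links contribute at most $\sum_uk_u\min\{k_u,2W_-\}^2=(3\alpha-3\epsilon+o(1))V$.

The total is $(1-r-3\epsilon+o(1))V<q$. Thus every network with $Q>q$ has a switch that lowers $Q$ by at least $W_-^2$. The degree sequence is graphical for large $N$, as $\Delta^2=o(N)$. Hence $F(q)>0$ and

$$
F(q+W_-^2)\le(1+N^4)F(q).\tag{11}
$$

**Step 2: lowering $Q$ loses entropy.** If $Q\le q$, then $2\sum_{uv\in G}k_uk_v\ge(r-o(1))V$.

Links whose degrees differ by a factor above $\Lambda$ contribute at most $2\sum_uk_u^3/\Lambda=o(V)$ to this sum. Links with both degrees above $N^{1/4}$ contribute at most $(\sum_{k_u>N^{1/4}}k_u)^2=O(N)$, because $G$ is simple.

For the other links, use $2k_uk_v\le k_u^2+k_v^2$ and (P2). Those with lower degree below $N^{\epsilon/2}$ contribute at most $(3\epsilon/2+o(1))V$. Those with lower degree above $W_+/(2\Lambda)$ contribute at most $(r-3\epsilon+o(1))V$. At least $\epsilon V$ is left.

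Therefore, for some $k=2^iN^{\epsilon/2}\le W_+/(2\Lambda)$, at least $cN/(k^2\Lambda)$ links have lower degree in $[k,2k)$ and upper degree at most $2k\Lambda$.

By (1), half of all links have both degrees below a suitable constant. Switching a link of the first kind with one of these can be done in at least $cN^2/(k^2\Lambda)$ ways, and it raises $Q$ by at most $2W_+^2$. Each image arises in at most $(\sum_{k_u\ge k}k_u)^2=O(N^2/k^4)$ ways. Summing over the dyadic values of $k$ gives

$$
F(q')\le N^{-\epsilon/2}F(q'+2W_+^2)\qquad\text{for all }q'\le q .
$$

Iterating, $F(q-W^2)/F(q)$ is smaller than any power of $1/N$. So whp $Q>q-W^2$. Also, whp $G$ is $W$-stable, since at most $N^4F(q-W^2)$ networks in the ensemble are not.

As $W^2<2\delta_NV$, the ensemble of the theorem is nonempty and differs from the present one by $o(1)$ in total variation.

**Step 3: lower bound on $T$.** Let $G$ be $W$-stable, and put

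$$
k=\lceil\Lambda(NW)^{1/5}\rceil,\qquad h=\lfloor k^5/(10AN)\rfloor .
$$

Then $W\le h=o(k)$ and $k=o(N^{1/4})$.

Take a node with degree in $[k,2k)$. By (P1), at most $k/2$ nodes have degree within $2h$ of its own, so at least $k/2$ of its links have span above $2h$. This yields at least $cN/k^2$ such links in all. By (1), for a large constant $b$, at least half of them have both degrees at most $bk$. These contain a matching of size $cN/k^3$.

Assign each link of the matching to an interval $[ih,(i+1)h]$ that it covers, with $ih\le2k+h$. There are $O(k/h)=O(N/k^4)$ such intervals, so an interval receives at least $ck$ links on average.

Consider an interval with $m$ links. Color a pair of them red if their lower ends are adjacent, and blue otherwise. By Lemma 6, the upper ends of a blue pair are adjacent. Any six links contain a monochromatic triple, so for $m\ge6$ there are at least $\binom m3/20$ such triples. Each gives a triangle of $G$, and these triangles are distinct because the links form a matching. By convexity,

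$$
T\ge c\,(N/k^4)\,k^3=N^{(4-\alpha-\epsilon)/5-o(1)}.\tag{12}
$$

**Step 4: upper bound on $T$.** Put $Y=\lceil N^{(1+\alpha)/5}\rceil$ and $\lambda=\lceil N^{\alpha-4\epsilon}\rceil$. By (1), there are $O(N/Y)$ triangles with a node of degree above $Y$. By Lemma 6, whp only $O(Y^4/W)$ of the others contain a link of span above $2W$.

To count the rest, cut $[1,Y]$ into $\lceil Y/\lambda\rceil$ intervals $B$ of at most $\lambda$ degrees. Let $B^+$ be the set of degrees at most $Y$ within $2W$ of $B$. Let $e_B$ count the ordered links $(u,v)$ with $k_u\in B$ and $k_v\in B^+$. Let $X_B$ count the ordered triangles $(u,v,w)$ with $k_u\in B$ and $k_v,k_w\in B^+$.

Suppose $X_B\ge8Y^3$. Then $e_B\ge8Y^2$. Choose one of these triangles, and switch $(u,v)$ with a link $(u',v')$ counted by $e_B$. At most $2Y(Y+1)\le e_B/2$ links are forbidden, so there are at least $4Y^3e_B$ choices in all.

The switch preserves $e_B$, raises $Q$ by at most $10\lambda W$, and lowers $X_B$ by at most $12Y$. The choice is recovered from the image by selecting the link $(u',v)$ and then, as successive neighbors, $w$, $u$ and $v'$. So each image arises in at most $e_BY^3$ ways. Treating each value of $e_B$ separately, we obtain, for $\xi\ge8Y^3$ and any $q'$,

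$$
\#\{X_B\ge\xi,\ Q\le q'\}\le\tfrac14\,\#\{X_B\ge\xi-12Y,\ Q\le q'+10\lambda W\}.
$$

Iterate this $\Lambda^2$ times, starting from $\xi=9Y^3$ and $q'=q$. Since $10\Lambda^2\lambda W\le W_-^2$, (11) gives

$$
\mathbb P(X_B\ge9Y^3)\le4^{-\Lambda^2}(1+N^4).
$$

A union bound over $B$ shows that whp

$$
T=O(N/Y+Y^4/\lambda)=O\big(N^{(4-\alpha)/5+4\epsilon}\big).\tag{13}
$$

Since $\epsilon$ is arbitrary, (12) and (13) give $\ln C/\ln N\to-(1+\alpha)/5=-1/4+r/15$. ∎

## IV. Discussion and final remarks

The transitivity of the $r$-ensemble does not persist, but it decays slowly enough to account for the impression left by simulations. Asymptotically, a tenfold increase in $N$ divides $C$ by about $1.9$ for $\gamma=4.5$, and by between $1.6$ and $1.8$ for $\gamma=4$. For $\gamma>4$, the crossover reported in Ref. [4] becomes a sharp change of exponent at $r=0$. The mean local clustering decays faster, as $N^{-(\gamma-1)/(\gamma+1)}$, in qualitative agreement with the contrast between $C$ and $\bar C$ noted there.

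The mechanism for $\gamma>4$ is the following. A fixed positive $r$ sets a temperature through the nodes of small degree. At that temperature, hubs of degree of order $K$ link only to hubs of almost the same degree, and so form a one-dimensional band. Their local clustering $\Phi_\theta(x)$ rises from order $x^{\gamma+1}$ at small $x$ toward $3/4$ at large $x$. Linking probabilities in the band are of order one, which is why the Fermi profile (4) replaces the formula of Ref. [7]. The same band forces the large diameter, however small the fixed positive $r$ may be.

For $3<\gamma<4$, no fixed nonzero $r$ is attainable in large networks, in line with the shrinking ranges discussed in Refs. [4,9]. To see this, put $Y=N^{1/\gamma}$. Simplicity and the Cauchy–Schwarz inequality give

$$
2\sum_{uv\in G}k_uk_v\le\Big(\sum_{k_u>Y}k_u\Big)^2+2\Big(\sum_{k_u\le Y}k_u^3\Big)^{1/2}\Big(\sum_uk_u^3\Big)^{1/2}=o(V),
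$$

so $r(G)\to0$. Theorem 1 still applies in this range.

Several questions remain open. We have not treated the critical window around $r=0$, or negative $r$ beyond $\gamma>4$. At $\gamma=4$ we obtain only the exponent, and only for a uniform ensemble with a small tolerance in $r$. Theorem 2(c) is a lower bound on the diameter and says nothing about typical distances. Finally, all results concern the equilibrium ensembles, and not the time that a rewiring algorithm needs to reach them.

## References

1. M. E. J. Newman, Phys. Rev. Lett. **89**, 208701 (2002).
2. J. D. Noh, Phys. Rev. E **76**, 026116 (2007).
3. D. V. Foster, J. G. Foster, P. Grassberger and M. Paczuski, Phys. Rev. E **84**, 066117 (2011).
4. M. Ramos and C. Anteneodo, *Random degree-degree correlated networks*, arXiv:1206.6266.
5. R. Xulvi-Brunet and I. M. Sokolov, Phys. Rev. E **70**, 066102 (2004).
6. J. Zhao et al., *The effects of degree correlations on network topologies and robustness*, arXiv:physics/0611078.
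7. S. N. Dorogovtsev, Phys. Rev. E **69**, 027104 (2004).
8. M. Boguñá, R. Pastor-Satorras and A. Vespignani, Eur. Phys. J. B **38**, 205 (2004).
9. J. Menche, A. Valleriani and R. Lipowsky, Phys. Rev. E **81**, 046103 (2010).
10. R. van der Hofstad, P. van der Hoorn, N. Litvak and C. Stegehuis, *Limit theorems for assortativity and clustering in null models for scale-free networks*, arXiv:1712.08097.
11. P. Gao, R. van der Hofstad, A. Southwell and C. Stegehuis, Electron. J. Combin. **27**(3), P3.19 (2020).
12. M. Kaufmann, U. Schaller, T. Bläsius and J. Lengler, PLOS Complex Syst. **3**, e0000097 (2026).
13. L. Cirigliano, G. J. Baxter and G. Timár, *Strongly clustered random graphs via triadic closure: Degree correlations and clustering spectrum*, arXiv:2603.04669.
14. B. D. McKay, Ars Combin. **19A**, 15 (1985).
15. I. Csiszár, Ann. Probab. **3**, 146 (1975).
16. C. Bordenave and P. Caputo, Probab. Theory Relat. Fields **163**, 149 (2015).
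17. J. Park and M. E. J. Newman, Phys. Rev. E **70**, 066117 (2004).
18. A. Barvinok and J. A. Hartigan, Random Struct. Algorithms **42**, 301 (2013).
19. I. E. Zverovich and V. E. Zverovich, Discrete Math. **105**, 293 (1992).
20. C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.
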